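\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{Almost-Commuting-Liftable Subgroups with Arbitrary Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
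\subjclass[2020]{12F10, 12G05, 12J20, 19D45}
\keywords{local theory, valuations, alternating pairs, logarithmic derivations, abelian-by-central}

\begin{abstract}
Topaz proved that almost-commuting-liftable subgroups of Galois groups, with coefficients in $\Z/\ell$ or $\Z_\ell$, come from valuations.
We classify the corresponding subspaces for every field $K$ and every field of coefficients.
Exactly one new family appears, formed by the logarithmic derivations of residue fields of $K$.
We also extend the theory to arbitrary local coefficient rings.
\end{abstract}

\maketitle

\section{Introduction}

A {\bf local theory} in birational anabelian geometry locates the decomposition and inertia groups of valuations inside a Galois group.
For pro-$\ell$ Galois groups, two such theories were developed separately.
One rests on {\bf rigid elements} \cite{AEJ}, \cite{Koe}, \cite{EK}, \cite{Efr}.
The other is the theory of {\bf commuting-liftable pairs} of Bogomolov and Tschinkel \cite{Bog}, \cite{BT02}.
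Topaz \cite{Top12} brought them together for all fields with enough roots of unity.

By Kummer theory, Topaz's theorem is a statement about homomorphisms from $K^\times$ to $\Z/\ell$ or $\Z_\ell$.
Its hypothesis and conclusion make sense over any coefficient ring, but its proof uses special properties of these two rings.
This paper removes the restriction on the coefficients.
Over a field we obtain a complete classification, which shows precisely when Topaz's conclusion survives and what replaces it otherwise.
We then treat arbitrary local rings.

\subsection{Overview}

Let $\ell$ be a prime and let $K$ be a field with $\Char K\neq\ell$ and $\mu_{2\ell}\subset K$.
Write $\Gc_K^a$ and $\Gc_K^c$ for its maximal $(\Z/\ell)$-abelian and $(\Z/\ell)$-abelian-by-central Galois groups.
For $\sigma,\tau\in\Gc_K^a$, let $[\sigma,\tau]$ be the commutator of lifts to $\Gc_K^c$.
Let $\sigma^\beta$ be the $\ell$-th power of a lift if $\ell$ is odd, and let it be trivial if $\ell=2$.
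For $Z\leq\Gc_K^a$ put
\begin{equation}\label{eq:center}
\Ib(Z)=\{\sigma\in Z \ : \ [\sigma,\tau]\in Z^\beta \text{ for all } \tau\in Z\}.
\end{equation}
Theorem 1 of \cite{Top12} provides a valuation $v$ whose minimized decomposition group $D_v^1$ contains $Z$, and whose minimized inertia group $I_v^1$ has the following property.
If $\Ib(Z)=Z$ then $Z/(Z\cap I_v^1)$ is cyclic, and if $\Ib(Z)\neq Z$ then $\Ib(Z)=Z\cap I_v^1$.
The same theorem has a pro-$\ell$ part, which assumes $\mu_{\ell^\infty}\subset K$.

Further coefficients have since been handled one case at a time.
Topaz treated $\Z/\ell^n$, for pairs which lift to a much higher level \cite{Top17}, and he treated $\Q$ \cite{Tor}, \cite[\S3]{Top22}.
The case of $\Q$ has been formalized \cite{Lean}.
To our knowledge, that formalization also covers $K$ of positive characteristic with a coefficient field whose characteristic differs from $2$ and from $\Char K$.
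Over $\Q_\ell$, the statement of \cite[Theorem 2.6]{Top19} applies to homomorphisms with bounded image.
In another direction, the recent work \cite{ETC} on the elementary type conjecture constructs valuations from mod-$\ell$ cohomology.

The proofs in \cite{Top12} and \cite{Top19}, which follow \cite{BT02}, start from two independent non-rigid elements $x,y$.
They compute the given homomorphisms on integral combinations of $1,x,y$, and the answer is incompatible with finite or bounded coefficients.
For general coefficients there is no contradiction to be found: the logarithmic derivatives along two derivations satisfy the hypothesis, as the differential symbol shows.
We prove instead that two such elements determine a valuation ring of $K$, a homomorphism from it to the coefficient ring, and a derivation.
The mechanism is the theorem of Menelaus.

The principle that maps preserving collinearity come from places goes back at least to Carter--Vogt \cite{CV}.
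It is applied to multiplicative groups of function fields in \cite{BT11} and \cite{BRT}.
Derivations are used to recover projective lines from Milnor K-theory in \cite{CP} and \cite{OAI}.
Our argument uses no projective space over a subfield of constants, and so it applies to every field.

\subsection{Notation}

From now on $K$ is an arbitrary field and $R$ is a commutative ring.
Put
\[ \Gc_K(R)=\Hom(K^\times/\{\pm1\},R). \]
For $f,g\in\Gc_K(R)$ write $(f\wedge g)(x,y)=f(x)g(y)-f(y)g(x)$.
As in \cite{Top19}, the pair $f,g$ is {\bf alternating} if $(f\wedge g)(x,1-x)=0$ for all $x\neq0,1$.
For a submodule $Z\leq\Gc_K(R)$ put
\[ \Ib(Z)=\{f\in Z \ : \ f,g \text{ is alternating for all } g\in Z\}, \]
and call $Z$ alternating if $\Ib(Z)=Z$.
Lemma \ref{lem:dictionary} shows that this agrees with \eqref{eq:center} in the Galois setting.

Valuations may be trivial.
The ring, maximal ideal and residue field of a valuation $v$ are $\Oc_v$, $\mf_v$ and $k(v)$.
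The {\bf minimized} decomposition and inertia modules are
\[ D_v^1(R)=\{f \ : \ f(1+\mf_v)=0\},\qquad I_v^1(R)=\{f \ : \ f(\Oc_v^\times)=0\}. \]
If the coefficients form a field $\Lambda$, we put $\rk_vZ=\dim Z/(Z\cap I_v^1(\Lambda))$.

If $R$ is local, then $\nf$ is its maximal ideal, $\kappa=R/\nf$, and $\bar Z$ is the image of $Z$ in $\Gc_K(\kappa)$.
A local homomorphism $\iota:\Oc_v\to R$ defines the module of {\bf logarithmic derivations}
\[ L_{v,\iota}=\{f\in\Gc_K(R) \ : \ x\mapsto\iota(x)f(x) \text{ is additive on } \Oc_v\}. \]
Here and below, $\iota(x)f(x)$ is read as $0$ when $x=0$.
If $R=\Lambda$ is a field, then $\iota$ is an embedding $k(v)\hookrightarrow\Lambda$.
In that case $f\in L_{v,\iota}$ means that there is a derivation $\partial:k(v)\to\Lambda$ with $f(u)=\partial(\bar u)/\iota(\bar u)$ for all $u\in\Oc_v^\times$.
In particular $I_v^1(\Lambda)\leq L_{v,\iota}\leq D_v^1(\Lambda)$.

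\subsection{Main Results of the Paper}

The first theorem has no hypothesis on either field.

\begin{thm}\label{thm:field}
Let $K$ and $\Lambda$ be fields and let $Z\leq\Gc_K(\Lambda)$ be a subspace.
Then the following hold:
\begin{itemize}
\item One has $\Ib(Z)=Z$ if and only if there is a valuation $v$ of $K$ with $Z\leq D_v^1(\Lambda)$ such that either
\begin{itemize}
\item[(V)] $\rk_vZ\leq1$, or
\item[(D)] $\rk_vZ\geq2$ and $Z\leq L_{v,\iota}$ for an embedding $\iota:k(v)\hookrightarrow\Lambda$.
\end{itemize}
No subspace is of both types, and in type {\rm(D)} the pair $(v,\iota)$ is unique.
\item If $\Ib(Z)\neq Z$, there is a valuation $v$ of $K$ with $Z\leq D_v^1(\Lambda)$ and $\Ib(Z)=Z\cap I_v^1(\Lambda)$.
\end{itemize}
Subspaces of type {\rm(D)} exist if and only if $K$ has a valuation $v$ such that $k(v)$ embeds in $\Lambda$ and $\dim_{k(v)}\Omega_{k(v)/\Z}\geq2$.
\end{thm}

Thus the second half of Topaz's theorem holds over every field, and the last sentence gives the exact range of the first half.
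That range includes every $\Lambda$ of transcendence degree at most $1$ over its prime field, for every $K$.

Over a local ring the two types can interact.
The interaction is measured by a homomorphism defined only on $\mf_v$.

\begin{thm}\label{thm:local}
Let $K$ be a field, let $R$ be a local ring, and let $Z\leq\Gc_K(R)$ satisfy $\dim_\kappa\bar Z\geq2$.
Then the following hold:
\begin{itemize}
\item If $\Ib(Z)=Z$, there is a valuation $v$ of $K$ with $\bar Z\leq D_v^1(\kappa)$ such that either
\begin{itemize}
\item[(V)] $\rk_v\bar Z\leq1$, and there is an additive and multiplicative map $\iota:\mf_v\to\nf$ with
\begin{equation}\label{eq:principal}
f(1-x)=\frac{\iota(x)}{\iota(x)-1}\cdot f(x)\qquad(f\in Z,\ 0\neq x\in\mf_v),
\end{equation}
\item[(D)] or $\rk_v\bar Z\geq2$ and $Z\leq L_{v,\iota}$ for a local homomorphism $\iota:\Oc_v\to R$.
\end{itemize}
If $R$ is Noetherian, then in case {\rm(V)} one has $Z\leq D_v^1(R)$, unless $\mf_v$ is principal, $\rk_v\bar Z=1$, and $\bar Z\leq L_{v,j}$ for an embedding $j:k(v)\hookrightarrow\kappa$.
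\item If $\Ib(\bar Z)\neq\bar Z$, there is a valuation $v$ of $K$ with
\[ Z\leq D_v^1(R),\qquad Z\cap I_v^1(R)\leq\Ib(Z),\qquad \overline{\Ib(Z)}\leq I_v^1(\kappa). \]
\end{itemize}
\end{thm}

Some condition on $\bar Z$ is needed, since homomorphisms with values in a square-zero ideal always form an alternating module.
In \S\ref{sec:examples} we show that the Noetherian hypothesis and the exceptional case cannot be dropped, and that the rank bound in (V) holds in general only modulo $\nf$.

The last theorem returns to Galois groups.
The roots of unity of \cite{Top12} are still required here.

\begin{thm}\label{thm:galois}
Let $\Char K\neq\ell$ and $\mu_{2\ell}\subset K$, and let $R$ be an $\F_\ell$-algebra.
Kummer theory identifies $\Gc_K^a\widehat\otimes R$ with $\Gc_K(R)$, and Theorems \ref{thm:field} and \ref{thm:local} hold for such coefficients with $\Ib$ defined by \eqref{eq:center}.

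If $R=\Lambda$ is a field, then every $Z$ with $\Ib(Z)=Z$ is of type {\rm(V)} if and only if no valuation of $K$ has a residue field $k$ which embeds in $\Lambda$ and satisfies $[k:k^\ell]\geq\ell^2$.
\end{thm}

\subsection{A Guide Through the Paper}

Sections \ref{sec:rigid} and \ref{sec:local} concern an arbitrary field $K$.
\begin{itemize}
\item In \S\ref{sec:rigid} we attach a ratio to elements of $K^\times$ and prove two identities for it. They lead either to a derivation or to a rigid subgroup, and this gives Theorem \ref{thm:field}.
\item In \S\ref{sec:local} we use the same identities on $\mf_v$ to prove Theorem \ref{thm:local}.
\item In \S\ref{sec:galois} we compare alternating pairs with commutators.
\item In \S\ref{sec:applications} we discuss $\ell$-adic and finite coefficients, and subgroups of $\Gc_K^a$ with few commutators.
\end{itemize}

\section{Rigid and Flexible Elements}\label{sec:rigid}

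\subsection{Rigidity and Valuation Theory}

The material of this subsection is known.
We use the following criterion of Arason--Elman--Jacob \cite[Theorem 2.10]{AEJ}, in the form given in \cite[Lemma 2.1]{Top12}.

\begin{fact}\label{fact:aej}
Let $-1\in H\leq K^\times$.
Suppose that $1-x\in H\cup xH$ for all $x\in K^\times\sm H$.
Suppose also that $1-x(1-y)\in H$ whenever $x,y\in K^\times\sm H$ and $1-x,1-y\in H$.
Then $\Oc_v^\times\leq H$ for some valuation $v$.
\end{fact}

If $\Oc_v^\times\leq H$, the {\bf $H$-core} of $v$ is the coarsening given by the largest convex subgroup contained in $v(H)$.
It is the coarsest coarsening whose units lie in $H$.
Recall also that $D_v^1\leq D_w^1$ whenever $w$ is a coarsening of $v$.

\begin{lem}\label{lem:core}
If $v$ is its own $H$-core, then $1+\mf_v$ is generated by the elements $1-y$ with $0\neq y\in\mf_v\sm H$.
\end{lem}
\begin{proof}
Let $x\in\mf_v\cap H$.
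The interval $[0,v(x)]$ generates a nontrivial convex subgroup, so there is $y\notin H$ with $0<v(y)<v(x)$.
Then $y'=x+y-xy$ has the same value as $y$, so $y'\notin H$, and $1-x=(1-y')/(1-y)$.
\end{proof}

\begin{lem}\label{lem:easy}
Every pair $f\in I_v^1(R)$, $g\in D_v^1(R)$ is alternating.
If $R$ is local, every module $L_{v,\iota}$ is alternating.
\end{lem}
\begin{proof}
Since $(f\wedge g)(x,1-x)=-(f\wedge g)(x^{-1},1-x^{-1})$, we may assume $x\in\Oc_v$.
In the first case, either $x$ and $1-x$ are both units, or one of them lies in $1+\mf_v$.
In the second case, every $f\in L_{v,\iota}$ satisfies the same relation $\iota(x)f(x)+\iota(1-x)f(1-x)=0$, and one of its two coefficients is a unit.
\end{proof}

\subsection{The Ratio of an Element}\label{sec:ratio}

In \S\S\ref{sec:ratio}--\ref{sec:rigid-case}, $R$ is a local ring and $Z\leq\Gc_K(R)$ is alternating with $\dim\bar Z\geq2$.
Let $M=R^Z$ and consider
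\[ \Psi:K^\times\to M,\qquad \Psi(x)=(f(x))_{f\in Z}. \]
Let $\bar\Psi:K^\times\to\kappa^Z$ be its reduction and put $T=\ker\bar\Psi$.

We call $x,y\in K^\times$ {\bf independent} if $\bar\Psi(x),\bar\Psi(y)$ are linearly independent.
Equivalently, $(f\wedge g)(x,y)\in R^\times$ for some $f,g\in Z$.
Dependence is an equivalence relation on $K^\times\sm T$.

If $x\notin T$, some coordinate of $\Psi(x)$ is a unit.
Since $Z$ is alternating, there is therefore a unique $\lambda(x)\in R$ with
\[ \Psi(1-x)=\lambda(x)\Psi(x). \]
From $1-x^{-1}=-(1-x)/x$ we get $\lambda(x^{-1})=1-\lambda(x)$.

\begin{defn}
An element $x\in K^\times\sm T$ is {\bf small} if $\lambda(x)\in\nf$, {\bf large} if $\lambda(x)\in1+\nf$, and {\bf flexible} otherwise.
It is {\bf bounded} if it is small or flexible.
For bounded $x$ we define its {\bf ratio} $\iota(x)$, and an element $\theta(x)$ of the ring $B=R\oplus M$ with $M^2=0$, by
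\[ \iota(x)=\frac{\lambda(x)}{\lambda(x)-1},\qquad \theta(x)=\iota(x)\cdot(1+\Psi(x)). \]
\end{defn}

A bounded $x$ is small exactly when $\iota(x)\in\nf$.
Inversion exchanges small and large elements.
If $u$ is flexible, so is $u^{-1}$, and $\theta(u^{-1})=\theta(u)^{-1}$.
For bounded $x$, the element $1-\iota(x)=(1-\lambda(x))^{-1}$ is a unit and
\begin{equation}\label{eq:one-minus}
1-\theta(x)=(1-\iota(x))\cdot(1+\Psi(1-x)).
\end{equation}

The first identity below is the theorem of Menelaus.

\begin{lem}\label{lem:menelaus}
Let $y,z$ be bounded and independent. Then:
\begin{enumerate}
\item $yz$ is bounded and $\theta(yz)=\theta(y)\theta(z)$.
\item $y(1-z)$ is bounded and $\theta(y(1-z))=\theta(y)(1-\theta(z))$.
\end{enumerate}
\end{lem}
\begin{proof}
If $c=a+b$ with $a,b,c\in K^\times$, the alternating condition at $c/a$ says that all $2\times2$ minors of $\Psi(c)-\Psi(a)$ and $\Psi(b)-\Psi(a)$ vanish.
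Some minor of $\Psi(y),\Psi(z)$ is a unit.
So if these two differences are combinations of $\Psi(y)$ and $\Psi(z)$, the determinant of their coefficients is zero.
We use coordinates with respect to $\Psi(y),\Psi(z)$, and put $\mu=\lambda(y)$, $\nu=\lambda(z)$.

(1) Put $\alpha=\lambda(yz)$.
The terms of $1-yz=(1-y)+y(1-z)$ have coordinates $(\alpha,\alpha)$, $(\mu,0)$ and $(1,\nu)$.
Hence $(\alpha-\mu)\nu=\alpha(1-\mu)$, which can be rewritten as
\[ \alpha(\mu-1)(\nu-1)=(\alpha-1)\mu\nu. \]
So $\alpha=(\alpha-1)\iota(y)\iota(z)$.
This forces $\alpha-1\in R^\times$ and $\iota(yz)=\iota(y)\iota(z)$, and (1) follows.

(2) The element $y(1-z)$ has coordinates $(1,\nu)$, so it is not in $T$.
Put $\alpha=\lambda(y(1-z))$.
The terms of $1-y(1-z)=(1-y)+yz$ have coordinates $(\alpha,\alpha\nu)$, $(\mu,0)$ and $(1,1)$.
Hence $\alpha\gamma=\mu$, where $\gamma=1-\nu+\mu\nu$.
If $\mu$ is a unit then so is $\gamma$.
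If $\mu\in\nf$ then $\gamma\equiv1-\nu$ is again a unit.
Now $\alpha-1=(\mu-1)(1-\nu)/\gamma$ is a unit, and
\[ \frac{\alpha}{\alpha-1}=\frac{\mu}{(\mu-1)(1-\nu)}=\iota(y)(1-\iota(z)). \]
Together with \eqref{eq:one-minus}, this gives (2).
\end{proof}

\subsection{Flexibility and Derivations}

\begin{prop}\label{prop:flexible}
Suppose that there are two independent flexible elements $u_1,u_2$.
Then there are a valuation $v$ and a local homomorphism $\iota:\Oc_v\to R$ with $Z\leq L_{v,\iota}$ and $\rk_v\bar Z\geq2$.
\end{prop}
\begin{proof}
We extend $\theta$ to a ring homomorphism on a valuation ring.
Note that every element outside $T$ is independent of $u_1$ or of $u_2$.

\smallskip\noindent\emph{Step 1: the set $\Oc$.}
Let $x$ be bounded and $u$ flexible, with $xu\notin T$.
We claim that $xu$ is bounded and $\theta(xu)=\theta(x)\theta(u)$.
If $x,u$ are independent, this is Lemma \ref{lem:menelaus}(1).
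Otherwise choose a flexible $u'$ independent of $u$, and apply that lemma in turn to the independent pairs $(x,u')$, $(xu',u)$ and $(xuu',u'^{-1})$.

Next let $t\in T$.
Whether $tu$ is bounded does not depend on the flexible element $u$, and if it is bounded, neither does $\theta(tu)\theta(u)^{-1}$.
Indeed, if $u,u'$ are flexible and independent, then $u'/u$ is flexible and the claim applies to $tu\cdot(u'/u)$.
Two dependent flexible elements can both be compared with a third.

Let $\Oc$ consist of $0$, the bounded elements, and those $t\in T$ for which $tu$ is bounded.
Put $\theta(0)=0$ and $\theta(t)=\theta(tu)\theta(u)^{-1}$.
Then
\begin{equation}\label{eq:shift}
xu\in\Oc \ \text{ and } \ \theta(xu)=\theta(x)\theta(u)\qquad(x\in\Oc,\ u\text{ flexible}).
\end{equation}
This is the claim if $x,xu\notin T$, and it is the definition if $x\in T$ or $xu\in T$.
Write $\iota(x)$ for the $R$-component of $\theta(x)$.
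The following statements are clear for $x\notin T$, and follow for $x\in T$ from \eqref{eq:shift}:
\begin{itemize}
\item For $x\in K^\times$, one has $x\in\Oc$ or $x^{-1}\in\Oc$.
\item For $0\neq x\in\Oc$, one has $\theta(x)=\iota(x)(1+\Psi(x))$, and $x^{-1}\in\Oc$ if and only if $\iota(x)\in R^\times$.
\end{itemize}
Also $1\in\Oc$ and $\theta(1)=1$.

\smallskip\noindent\emph{Step 2: products.}
Let $x,y\in\Oc$ be nonzero.
Choose $c=f\wedge g$, with $f,g\in Z$, such that $c(u_1,u_2)\in R^\times$.
Since
\[ c(xu_1,yu_2)-c(x,yu_2)-c(xu_1,y)+c(x,y)=c(u_1,u_2), \]
one of the four pairs on the left is independent.
Lemma \ref{lem:menelaus}(1) for that pair, together with \eqref{eq:shift}, gives $xy\in\Oc$ and $\theta(xy)=\theta(x)\theta(y)$.

\smallskip\noindent\emph{Step 3: sums.}
We prove that
\begin{equation}\label{eq:add}
1-x\in\Oc \ \text{ and } \ \theta(1-x)=1-\theta(x)\qquad(x\in\Oc).
\end{equation}
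If $x$ is bounded, choose a flexible $u$ independent of $x$.
Apply Lemma \ref{lem:menelaus}(2) to $u(1-x)$ and divide by $u$.
This proves \eqref{eq:add} for bounded $x$.
The identity $-1=u^{-1}(1-u)(1-u^{-1})^{-1}$ then shows that $-1\in\Oc$ and $\theta(-1)=-1$.
If $a/b\notin T$, one of $-a/b$ and $-b/a$ is bounded, and so
\begin{equation}\label{eq:generic}
a+b\in\Oc \ \text{ and } \ \theta(a+b)=\theta(a)+\theta(b)\qquad(a,b\in\Oc\sm\{0\},\ a/b\notin T).
\end{equation}

It remains to treat $x\in\Oc\cap T$ with $x\neq1$.
Put $s=1-x$.
If $s\notin T$, then $s$ is small, and \eqref{eq:add} for $s$ gives \eqref{eq:add} for $x$.
Suppose that $s\in T$.
Take a flexible $u$ and put $r=u+x$, which lies in $\Oc$ by \eqref{eq:generic}.
Since $-x/u$ is bounded, the formula $\Psi(r)=(1-\lambda(-x/u))\Psi(u)$ shows that $r\notin T$.
Since $-u$ is flexible, $r+s=1+u\notin T$.
If $s$ were not in $\Oc$, then $-r/s$ would be small, and $r+s=s(1+r/s)$ would lie in $T$.
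So $s\in\Oc$, and \eqref{eq:generic} gives
\[ 1+\theta(u)=\theta(r+s)=\theta(r)+\theta(s)=\theta(u)+\theta(x)+\theta(s). \]
This proves \eqref{eq:add}.

\smallskip
Of any two nonzero elements of $\Oc$, one divides the other.
Hence Steps 2 and 3 show that $\Oc$ is the ring of a valuation $v$ and that $\theta:\Oc\to B$ is a ring homomorphism.
Its $R$-component $\iota$ is local by Step 1.
Additivity of its $M$-component says that $Z\leq L_{v,\iota}$.
Finally $u_1,u_2\in\Oc^\times$, so $\rk_v\bar Z\geq2$.
\end{proof}

\subsection{The Rigid Case}\label{sec:rigid-case}

The next proposition is the familiar step from rigid elements to a valuation; compare \cite[Theorem 2.16]{AEJ}.
We give an argument which works equally when $\Char\kappa=2$.

\begin{prop}\label{prop:rigid}
Suppose that no two flexible elements are independent.
Then there is a valuation $v$ with $\bar Z\leq D_v^1(\kappa)$ and $\rk_v\bar Z\leq1$.
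\end{prop}
\begin{proof}
Call $x\notin T$ {\bf balanced} if $zx$ and $z/x$ are small for every small $z$ independent of $x$.
Flexible elements are balanced, by Lemma \ref{lem:menelaus}(1).

No two balanced elements $x,x'$ are independent.
Otherwise they are not both flexible, so after an exchange and an inversion we may assume that $x$ is small.
Then $xx'$ is small because $x'$ is balanced, and $x'=xx'/x$ is small because $x$ is balanced.
The same reasoning shows that $1/x'$ is small, which is absurd.

Choose a one-dimensional subspace of $\kappa^Z$ containing $\bar\Psi(x)$ for every balanced $x$, and let $H\leq K^\times$ be its preimage.
An element $x\notin H$ is either small, with $1-x\in T$, or large, with $1-x\in xT$.
In particular, $1-x\in H$ if and only if $x$ is small.

Let $x,y\notin H$ be small and put $t=1-y\in T$.
To apply Fact \ref{fact:aej} we must show that $xt$ is small.
By Lemma \ref{lem:menelaus}(2), multiplication by $t$ preserves the small elements which are independent of $y$.
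So we may assume that $x,y$ are dependent.
Suppose that $xt$ is large, and let $z$ be small and independent of $x$.
By Lemma \ref{lem:menelaus}(1), $zx$ and $z/(xt)$ are small.
The latter is independent of $y$, so $z/x$ is small as well.
Thus $x$ is balanced, contrary to $x\notin H$.

We obtain a valuation $v$ with $\Oc_v^\times\leq H$, which we replace by its $H$-core.
Then $\rk_v\bar Z\leq1$.
If $0\neq y\in\mf_v\sm H$, then $1-y\in H$, so $y$ is small and $1-y\in T$.
Lemma \ref{lem:core} gives $1+\mf_v\leq T$.
\end{proof}

\subsection{Main Results}

\begin{proof}[Proof of Theorem \ref{thm:field}]
\emph{Alternating subspaces.}
Subspaces of type (V) or (D) are alternating by Lemma \ref{lem:easy}.
Conversely, let $Z$ be alternating.
If $\dim Z\leq1$, take the trivial valuation.
Otherwise apply Proposition \ref{prop:flexible} or \ref{prop:rigid}.

Suppose that $Z$ is of type (D) for $(v,\iota)$.
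For nonzero $x\in\Oc_v\sm T$, the element $1-x$ is a unit and $\lambda(x)=\iota(x)/(\iota(x)-1)$.
It follows that an element of $K^\times\sm T$ is bounded if and only if it lies in $\Oc_v$, and is flexible if and only if it lies in $\Oc_v^\times$.
Moreover $\iota$ agrees with the ratio on bounded elements.
Multiplying elements of $T$ by a flexible element, we see that $Z$ determines $\Oc_v$ and $\iota$.
If $Z\leq D_w^1(\Lambda)$ for any valuation $w$, then flexible elements are $w$-units.
Two of them are independent, so $\rk_wZ\geq2$ and $Z$ is not of type (V).

\smallskip\noindent\emph{Existence of type {\rm(D)}.}
The value group of a valuation $v$ is torsion-free, so every homomorphism $\Oc_v^\times\to\Lambda$ extends to $K^\times$.
Therefore
\[ L_{v,\iota}/I_v^1(\Lambda)\cong\Hom_{k(v)}(\Omega_{k(v)/\Z},\Lambda), \]
which gives the last assertion of the theorem.

\smallskip\noindent\emph{Non-alternating subspaces.}
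We follow the reduction in \cite[\S3.2]{Top22}, with an additional step for type (D).
Put $Y=\Ib(Z)\neq Z$.
Suppose, for a contradiction, that $Y$ is contained in no $I_v^1$.
Choose $g_1,g_2\in Z$ which do not form an alternating pair.
The first part provides valuations $v_1,v_2$ for the alternating subspaces $Z_i=Y+\Lambda g_i$.

Suppose that $v_1,v_2$ are incomparable, and let $w$ be their finest common coarsening.
They induce independent nontrivial valuations on $k(w)$.
The approximation theorem gives $(1+\mf_{v_1})(1+\mf_{v_2})=\Oc_w^\times$, so $Y\leq I_w^1$, which is excluded.
Hence we may assume that $v=v_1$ is a coarsening of $v_2$.
Then $g_2\in D_v^1$.

Choose $f\in Y\sm I_v^1$.
If $\rk_vZ_1\leq1$, then $g_1\in\Lambda f+I_v^1$, and $g_1,g_2$ is alternating by Lemma \ref{lem:easy}.
So $Z_1\leq L_{v,\iota}$ for some $\iota$.
Regard $f$ and $g_2$ as functions on $k(v)^\times$.
The derivation $a\mapsto\iota(a)f(a)$ is nonzero, so its kernel $k_0$ is a proper subfield of $k(v)$.

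Put $\delta(a)=\iota(a)g_2(a)$.
This map satisfies the Leibniz rule and $\delta(-a)=-\delta(a)$.
Since $f,g_2$ is alternating, $\delta(1-a)=-\delta(a)$ for $a\notin k_0$.
Hence $\delta(a+b)=\delta(a)+\delta(b)$ whenever $a,b$ are linearly independent over $k_0$.
If $a,b$ are nonzero and linearly dependent, choose $c\notin k_0a$ and compute
\[ \delta(a+b)+\delta(c)=\delta(a+b+c)=\delta(a)+\delta(b+c)=\delta(a)+\delta(b)+\delta(c). \]
Thus $g_2\in L_{v,\iota}$, and again $g_1,g_2$ is alternating.
This is the required contradiction.

So $Y\leq I_v^1$ for some $v$.
Put $H=\bigcap_{f\in Y}\ker f$ and replace $v$ by its $H$-core.
If $0\neq y\in\mf_v\sm H$, there is $f\in Y$ with $f(y)\neq0$, while $f(1-y)=0$.
Hence $g(1-y)=0$ for all $g\in Z$.
By Lemma \ref{lem:core} we have $Z\leq D_v^1$, and Lemma \ref{lem:easy} gives $Z\cap I_v^1\leq Y$.
\end{proof}

\section{Local Coefficient Rings}\label{sec:local}

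Proposition \ref{prop:flexible} already holds over any local ring, but Proposition \ref{prop:rigid} only describes $\bar Z$.
We now lift its conclusion to $R$.

\subsection{The Ratio on the Maximal Ideal}

We keep the hypotheses and notation of \S\ref{sec:ratio}.

\begin{prop}\label{prop:lift}
Suppose that $\bar Z\leq D_v^1(\kappa)$ and $\rk_v\bar Z\leq1$, and that $\rk_w\bar Z\geq2$ for every proper coarsening $w$ of $v$.
Then there is an additive and multiplicative map $\iota:\mf_v\to\nf$ which satisfies \eqref{eq:principal}, and for which $x\mapsto\iota(x)f(x)$ is additive on $\mf_v$ for all $f\in Z$.
\end{prop}
\begin{proof}
The valuation $v$ is nontrivial, since $\dim\bar Z\geq2$.
Write $\mf=\mf_v$ and $P=\mf\sm(T\cup\{0\})$.
As $1+\mf\leq T$, the elements of $P$ are small, so $\theta$ is defined on $P$.
For the same reason, bounded elements lie in $\Oc_v$.
Say that $y\in P$ is {\bf below} $x$ if $v(y)<v(x)$.
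We make two observations.
\begin{itemize}
\item[(a)] Below every $x\in\mf^2$ there are two independent elements.
Indeed, we may assume $x\neq0$, and then the $y$ with $0<v(y)<v(x)$ generate the unit group of a proper coarsening of $v$.
\item[(b)] If $x\in\mf\sm\mf^2$, then $\Oc_v^\times\not\leq T$ and $x$ is independent of every element of $\Oc_v^\times\sm T$.
Indeed, $x$ and $\Oc_v^\times$ generate the unit group of a proper coarsening.
In particular $x\in P$, and there is a bounded unit.
\end{itemize}

\smallskip\noindent\emph{Step 1: extension of $\theta$ to $\mf$.}
Let $x\in\mf^2$.
For $y$ below $x$ we have $y-x\in y(1+\mf)\subset P$.
We claim that $\theta(y)-\theta(y-x)$ does not depend on $y$.
By (a), it suffices to compare two independent choices $y,y'$.
After exchanging them, we may assume that $z=y'/y$ is bounded.
Put $z'=(y'-x)/(y-x)\in z(1+\mf)$.
Since $z\in\Oc_v\sm T$, the element $1-z$ is a unit, and so $1-z'\in(1-z)(1+\mf)$.
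Thus $\lambda(z')\equiv\lambda(z)$ modulo $\nf$, and $z'$ is bounded.
Lemma \ref{lem:menelaus}, for the pairs $(y,z)$ and $(y-x,z')$, gives
\[ \theta(y)-\theta(y')=\theta(y-y')=\theta(y-x)-\theta(y'-x). \]
This proves the claim, and we define $\theta(x)=\theta(y)-\theta(y-x)$.

If $x\in P\cap\mf^2$, this agrees with the earlier definition: choose $y$ independent of $x$ and apply Lemma \ref{lem:menelaus} to $(y,x/y)$.
So $\theta$ is defined on $\mf=P\cup\mf^2$.
It is additive on $\mf^2$, because if $y$ is below $x$ and $x'$, then $y-x$ is below $x'$.
Every element of $\mf\sm\mf^2$ is below all of $\mf^2$, so in fact
\begin{equation}\label{eq:half}
\theta(y\pm x)=\theta(y)\pm\theta(x)\qquad(y\in\mf,\ x\in\mf^2).
\end{equation}

\smallskip\noindent\emph{Step 2: products.}
We show that
\begin{equation}\label{eq:module}
\theta(zx)=\theta(z)\theta(x)\qquad(z\text{ bounded},\ x\in\mf).
\end{equation}
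If $x\in\mf^2$, choose $y$ below $x$ and independent of $z$.
Then $zy$ is below $zx$, and Lemma \ref{lem:menelaus}(1) gives
\[ \theta(zx)=\theta(zy)-\theta(z(y-x))=\theta(z)\theta(x). \]
Now let $x\notin\mf^2$.
We may assume that $z,x$ are dependent, and then $z\in\mf$ by (b).
Take a bounded unit $u$.
The element $x/u$ is independent of both $z$ and $u$, and $zx/u\in\mf^2$.
Hence
\[ \theta(zx)=\theta(u)\theta(zx/u)=\theta(u)\theta(z)\theta(x/u)=\theta(z)\theta(x). \]

By (a) and (b), every element of $\mf\cap T$ is a product of two elements of $P$.
So \eqref{eq:module} shows that $\theta$ is multiplicative on $\mf$.
It also shows that $\theta(x)=\iota(x)(1+\Psi(x))$ for all nonzero $x\in\mf$, where the $R$-component $\iota(x)$ of $\theta(x)$ lies in $\nf$.

\smallskip\noindent\emph{Step 3: principal units.}
We extend \eqref{eq:one-minus} to all $x\in\mf$.
Let $x\in\mf^2$, take $y$ below $x$, and put $y'=y+x-xy\in P$.
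Then $1-y'=(1-x)(1-y)$, and by \eqref{eq:half} and Step 2,
\[ 1-\theta(y')=(1-\theta(x))(1-\theta(y)). \]
Formula \eqref{eq:one-minus} for $y$ and $y'$ now shows that $1-\theta(x)\in R\cdot(1+\Psi(1-x))$.
This is \eqref{eq:one-minus} for $x$, and its $M$-component is \eqref{eq:principal}.

\smallskip\noindent\emph{Step 4: sums.}
It remains to prove that $\theta$ is additive on $\mf$.
By \eqref{eq:half} we may assume $\mf\neq\mf^2$, so that there is a bounded unit $u$.
For $x,y\in\mf$ put $\Delta(x,y)=\theta(x+y)-\theta(x)-\theta(y)$.
By \eqref{eq:half} and Step 2,
\[ \Delta(x,y)=(1-\theta(x))(1-\theta(y))-(1-\theta(x+y-xy)). \]
By Step 3, both terms are $R$-multiples of $1+\Psi(t)$, where $t=(1-x)(1-y)\in T$.
So $\Delta(x,y)=e(1+\Psi(t))$ for some $e\in R$.

On the other hand, $\Delta(x,y)=\theta(u)\Delta(x/u,y/u)$ by \eqref{eq:module}.
Applying the preceding paragraph to $x/u,y/u$, we find that $\Delta(x,y)$ is also an $R$-multiple of $1+\Psi(ut')$, for some $t'\in T$.
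Comparing components gives $e\Psi(ut'/t)=0$.
Since $ut'/t\notin T$, we conclude that $e=0$.
\end{proof}

\begin{lem}\label{lem:noetherian}
In Proposition \ref{prop:lift}, suppose that $\bigcap_i\nf^i=0$ and that the map $\iota$ constructed there is nonzero.
Then $\mf_v$ is principal, $\rk_v\bar Z=1$, and $\bar Z\leq L_{v,j}$ for an embedding $j:k(v)\hookrightarrow\kappa$.
\end{lem}
\begin{proof}
If $\mf=\mf^2$, multiplicativity gives $\iota(\mf)\subset\bigcap_i\nf^i$.
The same holds if there is a small unit $u$, since $\iota(x)=\iota(u)^i\iota(x/u^i)$ by \eqref{eq:module}.
Hence $\mf=\pi\Oc_v$ for some $\pi$, and all units outside $T$ are flexible.
By (b) such units exist, so $\rk_v\bar Z=1$ and they generate $\Oc_v^\times$.

Put $e=\iota(\pi)$.
By \eqref{eq:module}, $\iota(\pi\Oc_v^\times)\subset eR^\times$ and $\iota(\mf^2)\subset e\nf$.
Thus $e\neq0$ and $eR/e\nf\cong\kappa$.
Define $j:\Oc_v\to\kappa$ by $\iota(\pi a)\equiv j(a)e$ modulo $e\nf$.
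This map is additive, kills $\mf$, and sends $1$ to $1$.
By \eqref{eq:module} it satisfies $j(ua)=j(u)j(a)$ for flexible units $u$, hence for all units.
So it induces an embedding of $k(v)$.
For $f\in Z$, the map $a\mapsto\iota(\pi a)(f(\pi)+f(a))$ is additive.
Therefore so is $a\mapsto j(a)\bar f(a)$.
\end{proof}

\subsection{Main Results}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Suppose first that $\Ib(Z)=Z$.
If there are two independent flexible elements, Proposition \ref{prop:flexible} gives (D).
Otherwise take $v$ from Proposition \ref{prop:rigid}.
The coarsenings $w$ of $v$ with $\rk_w\bar Z\leq1$ form a chain, and the union of their rings defines the coarsest of them.
Replace $v$ by this valuation.
Proposition \ref{prop:lift} gives (V).
The assertion for Noetherian $R$ follows from Lemma \ref{lem:noetherian} and Krull's intersection theorem.

Suppose now that $\Ib(\bar Z)\neq\bar Z$.
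Put $Y=\Ib(Z)$ and $H=\bigcap_{f\in Y}\ker\bar f$.
Since $\bar Y\leq\Ib(\bar Z)$, Theorem \ref{thm:field} gives $v$ with $\bar Z\leq D_v^1(\kappa)$ and $\bar Y\leq I_v^1(\kappa)$.
Replace $v$ by its $H$-core.
There are $a\in K\sm\{0,1\}$ and $g_1,g_2\in Z$ with $(g_1\wedge g_2)(a,1-a)\in R^\times$.
Since $\bar Z\leq D_v^1(\kappa)$, both $a$ and $1-a$ are $v$-units.
Inverting a $2\times2$ matrix, we find $g\in Z$ with $g(a)=1$ and $g(1-a)=0$.

Let $0\neq y\in\mf_v\sm H$, and choose $f\in Y$ with $f(y)\in R^\times$.
Let $w$ be the $(\ker\bar f)$-core of $v$.
Then $y\in\mf_w$.
The module $Rf+Rg$ is alternating, and $\bar f(a)=0$ while $\bar g(a)=1$.
Moreover $\bar f$ vanishes on $\Oc_w^\times$, but not on the units of any proper coarsening of $w$.
So Proposition \ref{prop:lift} applies to $Rf+Rg$ and $w$.
For nonzero $x\in\mf_w$, the decomposition $x=xa+x(1-a)$ yields
\[ \iota(x)g(x)=\iota(xa)(g(x)+1)+\iota(x(1-a))g(x)=\iota(x)g(x)+\iota(xa). \]
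Hence $\iota=0$, and $f(1-y)=0$ by \eqref{eq:principal}.
As $f\in\Ib(Z)$ and $f(y)$ is a unit, every element of $Z$ vanishes at $1-y$.
Lemma \ref{lem:core} gives $Z\leq D_v^1(R)$, and Lemma \ref{lem:easy} gives $Z\cap I_v^1(R)\leq Y$.
\end{proof}

\subsection{Sharpness}\label{sec:examples}

\begin{example}
Let $K=k(s,t)$ and put $f(x)=s\,\partial_sx/x$ and $g(x)=t\,\partial_tx/x$.
We regard $f,g$ as an alternating pair with values in either of the following rings.
\begin{enumerate}
\item The Artinian ring $R=\Oc_v/t^2$, where $v$ is the $t$-adic valuation.
\item The non-Noetherian ring $R=\Oc_v$, where $v$ is the lexicographic monomial valuation with value group $\Z^2$. Here $\kappa=k$ may be finite.
\end{enumerate}
For $Z=Rf+Rg$ we have $\bar Z\leq D_v^1(\kappa)$, and $\rk_v\bar Z$ equals $1$ in (1) and $0$ in (2).
In both cases $\Psi(1-x)\notin\{0,\Psi(x)\}$ for $x=s,t$.
So if $Z\leq D_w^1(R)$, then $s$ and $t$ are $w$-units and $\rk_w\bar Z=2$.
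Thus no valuation satisfies (V) with $\iota=0$.
\end{example}

\begin{example}
Let $K=\Q(s,t)$, and let $v$ be the monomial valuation, trivial on $\Q$, with $v(s)=1$ and $v(t)=\sqrt2$.
Write $v=f_0+\sqrt2\,g_0$ with $f_0,g_0$ integer-valued.
Let $f_1(x)$ and $g_1(x)$ be the $2$-adic and $3$-adic orders of the leading coefficient of $x$.
Over $R=\F_\ell[\epsilon]/\epsilon^2$, the elements $f_0+\epsilon f_1$ and $g_0+\epsilon g_1$ span a free module $Z$ of rank two, which is alternating by Lemma \ref{lem:easy}.

Suppose that $Z\leq D_w^1(R)$ with $w$ nontrivial.
Since $v$ has rank one, the approximation theorem shows that $w$ refines $v$.
Hence $f_1,g_1\in D_w^1(\F_\ell)$.
The pair $f_1,g_1$ is not alternating, as $x=3$ shows, so it remains linearly independent on $\Oc_w^\times$.
Therefore $Z/(Z\cap I_w^1(R))$ is not cyclic.
\end{example}

\section{Almost-Commuting-Liftable Subgroups of Galois Groups}\label{sec:galois}

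In this section $\Char K\neq\ell$, $\mu_{2\ell}\subset K$, and $R$ is an $\F_\ell$-algebra.
We fix a generator $\omega$ of $\mu_\ell$ and take cohomology with coefficients in $\Z/\ell$.

\subsection{Galois Cohomology}

Let $\Gc_K$ be the maximal pro-$\ell$ Galois group of $K$, and let $C$ be the kernel of $\Gc_K^c\to\Gc_K^a$.
For an elementary abelian pro-$\ell$ group $A$ with Pontryagin dual $A^\vee$, put $A\widehat\otimes R=\Hom(A^\vee,R)$.
Since $-1\in K^{\times\ell}$, Kummer theory gives $\Gc_K^a\widehat\otimes R=\Gc_K(R)$.

We recall some standard facts; see \cite[Propositions 3.9.13 and 3.9.14]{NSW} and \cite[\S\S3.2--3.3]{Top12}.
Transgression identifies $C^\vee$ with the kernel of $H^2(\Gc_K^a)\to H^2(\Gc_K)$, and $H^2(\Gc_K)$ injects into $H^2(K)$.
Each $\xi\in C^\vee$ is a finite sum $\xi=\sum_ix_i\cup y_i+\beta z$, where $\beta$ is the Bockstein map.
One has
\begin{equation}\label{eq:pairing}
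\xi([\sigma,\tau])=\pm\sum_i(\sigma\wedge\tau)(x_i,y_i),\qquad \xi(\sigma^\beta)=\pm\sigma(z)\quad(\ell\text{ odd}).
\end{equation}
Finally, $\beta z=\pm z\cup\omega$ in $H^2(K)$.
All signs depend only on conventions.
Formulas \eqref{eq:pairing} define the $R$-linear extensions of $[\bullet,\bullet]$ and $(\bullet)^\beta$, with values in $C\widehat\otimes R$.
For $\ell=2$ the map $(\bullet)^\beta$ remains zero.

The next lemma is the scalar extension of the comparison made in \cite{Top12} and \cite{Top17}.

\begin{lem}\label{lem:dictionary}
Let $Z\leq\Gc_K(R)$ and $\sigma,\tau\in Z$.
Then $[\sigma,\tau]\in Z^\beta$ if and only if $\sigma,\tau$ is an alternating pair.
\end{lem}
\begin{proof}
The class $x\cup(1-x)$ lies in $C^\vee$ and kills $Z^\beta$.
So $[\sigma,\tau]\in Z^\beta$ implies $(\sigma\wedge\tau)(x,1-x)=0$.

Conversely, suppose that the pair is alternating, so that $\sigma\wedge\tau$ factors through $K_2^M(K)/\ell$.
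Let $\xi\in C^\vee$ be written as above.
The Merkurjev--Suslin isomorphism $K_2^M(K)/\ell\cong H^2(K)$ \cite{MS} gives $\sum_i\{x_i,y_i\}=\pm\{z,\omega\}$.
Hence $\xi([\sigma,\tau])=\pm\rho(z)$, where $\rho=\tau(\omega)\sigma-\sigma(\omega)\tau\in Z$.
For odd $\ell$ this says that $[\sigma,\tau]=\pm\rho^\beta$.
For $\ell=2$ the element $\omega=-1$ is a square, so $\rho=0$ and $[\sigma,\tau]=0$.
\end{proof}

\subsection{Main Results}

\begin{proof}[Proof of Theorem \ref{thm:galois}]
The two definitions of $\Ib$ agree by Lemma \ref{lem:dictionary}.
A field $k$ of characteristic $\ell$ satisfies $\dim_k\Omega_{k/\Z}\geq2$ if and only if $[k:k^\ell]\geq\ell^2$.
The second assertion therefore follows from Theorem \ref{thm:field}.
\end{proof}

\begin{remark}
The case $\Lambda=\F_\ell$ is the mod-$\ell$ part of \cite[Theorem 1]{Top12}.
If $\mu_{\ell^\infty}\subset K$, the maximal pro-$\ell$ abelian Galois group is $\Gc_K(\Z_\ell)$, and its commuting-liftable pairs are the alternating ones \cite{Top17}.
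The pro-$\ell$ part then follows by applying Theorem \ref{thm:field} and Corollary \ref{cor:adic}(1) to the $\Q_\ell$-span of a subgroup.

Type (D) does occur for fields with all $\ell$-power roots of unity.
For $K=\Q(\mu_{\ell^\infty})(s,t)$, it occurs over $\F_\ell(s,t)$, through the Gauss extension of the $\ell$-adic valuation.
It also occurs over $\overline\Q_\ell$, through the trivial valuation.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{$\ell$-adic and Finite Coefficients}

\begin{cor}\label{cor:adic}
Let $K$ be a field.
\begin{enumerate}
\item If $\Char K\neq\ell$ and $\mu_{2\ell}\subset K$, then every alternating subspace of $\Hom(K^\times,\Q_\ell)$ is of type {\rm(V)}. This fails for $K=\Q(s,t)$.
\item Let $R$ be a Noetherian local ring whose residue field is algebraic over its prime field.
If $Z\leq\Gc_K(R)$ is alternating and $\dim\bar Z\geq2$, there is a valuation $v$ with $Z\leq D_v^1(R)$ and $\rk_v\bar Z\leq1$.
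\end{enumerate}
\end{cor}
\begin{proof}
In (1), a residue field of characteristic $0$ contains a primitive $2\ell$-th root of unity, so it does not embed in $\Q_\ell$.
On the other hand, $\Q(s,t)$ embeds in $\Q_\ell$.
Now apply Theorem \ref{thm:field}.
In (2), no subfield of $\kappa$ has a nonzero derivation.
This excludes both (D) and the exceptional case of (V) in Theorem \ref{thm:local}.
\end{proof}

Part (1) allows homomorphisms with unbounded image.
Part (2) covers all finite local rings, as well as rings such as $\Z_\ell[[X_1,\ldots,X_n]]$.

\subsection{Subgroups with Few Commutators}

Extending the coefficients also gives information about $\Gc_K^c$ itself.
Valuations can be found without assuming that any particular commutator vanishes.

\begin{cor}
Let $\Char K\neq\ell$ and $\mu_{2\ell}\subset K$, and let $Z\leq\Gc_K^a$ have finite rank $n\geq2$.
Suppose that the commutators $[\sigma,\tau]$, for $\sigma,\tau\in Z$, span a subspace of $C/Z^\beta$ of dimension at most $2n-4$.
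Then there is a valuation $v$ such that $Z\cap D_v^1$ is non-cyclic and $Z\cap I_v^1$ is nontrivial.
\end{cor}
\begin{proof}
Put $\Lambda=\overline\F_\ell$.
The kernel of $\wedge^2Z\to C/Z^\beta$ is defined by at most $2n-4$ linear equations.
The Grassmannian of planes in $Z\otimes\Lambda$ is projective of dimension $2n-4$, so it contains a solution of these equations.
By Lemma \ref{lem:dictionary}, this solution is an alternating plane.
It is of type (V) by Theorem \ref{thm:field}, so it lies in some $D_v^1(\Lambda)$ and meets $I_v^1(\Lambda)$ nontrivially.
The intersections of $Z\otimes\Lambda$ with these two spaces are defined by linear equations over $\F_\ell$.
Their dimensions are therefore those of $Z\cap D_v^1$ and $Z\cap I_v^1$.
\end{proof}

\begin{thebibliography}{Top17b}

\bibitem[AEJ87]{AEJ}
J.~K. Arason, R.~Elman and B.~Jacob, \emph{Rigid elements, valuations, and realization of Witt rings}, J. Algebra \textbf{110} (1987), 449--467.

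\bibitem[Bog91]{Bog}
F.~Bogomolov, \emph{On two conjectures in birational algebraic geometry}, Algebraic Geometry and Analytic Geometry (Tokyo, 1990), Springer, 1991, 26--52.

\bibitem[BRT17]{BRT}
F.~Bogomolov, M.~Rovinsky and Y.~Tschinkel, \emph{Homomorphisms of multiplicative groups of fields preserving algebraic dependence}, arXiv:1709.00639.

\bibitem[BT02]{BT02}
F.~Bogomolov and Y.~Tschinkel, \emph{Commuting elements in Galois groups of function fields}, Motives, Polylogarithms and Hodge Theory, Part I, International Press, 2002, 75--120.

\bibitem[BT11]{BT11}
F.~Bogomolov and Y.~Tschinkel, \emph{Galois theory and projective geometry}, arXiv:1112.4634.

\bibitem[CP18]{CP}
A.~Cadoret and A.~Pirutka, \emph{Reconstructing function fields from Milnor K-theory}, arXiv:1808.04944.

\bibitem[CV80]{CV}
D.~S. Carter and A.~Vogt, \emph{Collinearity-preserving functions between Desarguesian planes}, Mem. Amer. Math. Soc. \textbf{27} (1980), no.~235.

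\bibitem[Efr99]{Efr}
I.~Efrat, \emph{Construction of valuations from K-theory}, Math. Res. Lett. \textbf{6} (1999), 335--343.

\bibitem[EK98]{EK}
A.~J. Engler and J.~Koenigsmann, \emph{Abelian subgroups of pro-$p$ Galois groups}, Trans. Amer. Math. Soc. \textbf{350} (1998), 2473--2485.

\bibitem[ETC26]{ETC}
\emph{The Elementary Type Conjecture is True}, arXiv:2612.34634.

\bibitem[Koe95]{Koe}
J.~Koenigsmann, \emph{From $p$-rigid elements to valuations (with a Galois-characterization of $p$-adic fields)}, J. Reine Angew. Math. \textbf{465} (1995), 165--182.

\bibitem[MS82]{MS}
A.~S. Merkurjev and A.~A. Suslin, \emph{K-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 1011--1046.

\bibitem[NSW08]{NSW}
J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.

\bibitem[OAI26]{OAI}
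OpenAI, \emph{Reconstruction from Milnor K-theory modulo the characteristic}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Top12]{Top12}
A.~Topaz, \emph{Almost-commuting-liftable subgroups of Galois groups}, arXiv:1202.1786.

\bibitem[Top17a]{Top17}
A.~Topaz, \emph{Commuting-liftable subgroups of Galois groups II}, J. Reine Angew. Math. \textbf{730} (2017), 65--133.

\bibitem[Top17b]{Tor}
A.~Topaz, \emph{A Torelli theorem for higher-dimensional function fields}, arXiv:1705.01084.

\bibitem[Top19]{Top19}
A.~Topaz, \emph{Recovering function fields from their integral $\ell$-adic cohomology with the Galois action}, arXiv:1910.03563.

\bibitem[Top22]{Top22}
A.~Topaz, \emph{Algebraic dependence and Milnor K-theory}, arXiv:2211.14665.

\bibitem[TopL]{Lean}
A.~Topaz, \texttt{lean-acl-pairs}, formalization in Lean 3.

\end{thebibliography}

\end{document}
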